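\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\N}{\mathfrak N_*}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\bH}{\bar H}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}

\title{Positive scalar curvature on manifolds with singularities:\\ general links and general strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study metrics of positive scalar curvature on simply connected manifolds with Baas--Sullivan singularities whose nonempty strata have dimension at least five. If no stratum is $Spin$, such a metric exists for every collection of links. In the $Spin$ case, its existence is decided by an index in a $K$-theory with singularities that records which strata are empty. We prove this for a large class of links, including all collections of links of dimension at most 23, all collections of stably complex links, and every single link. We also treat manifolds having strata of both kinds, and prove a homology invariance theorem for arbitrary fundamental groups. The results extend a theorem of Botvinnik on four particular types of singularities.
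\end{abstract}

\section{Introduction}

\subsection{Motivation}
Let $N$ and $P$ be closed manifolds with $N\times P=\p M$, and fix a metric $h$ on $P$. Is there a metric $g$ of positive scalar curvature (a \emph{psc-metric}) on $N$ such that $g+h$ extends to a psc-metric on $M$? If $N$ is empty and $M$ is simply connected of dimension at least five, the answer is classical. A psc-metric always exists if $M$ is not $Spin$ \cite{GL}, and in the $Spin$ case it exists exactly when $\alpha(M)=0$ \cite{St1}.

Botvinnik \cite{Bot} posed the question for manifolds with Baas--Sullivan singularities and answered it under three restrictions. The manifold is $Spin$. None of its strata is empty. The collection of links is one of
$(\langle2\rangle)$, $(\eta)$, $(\langle2\rangle,\eta)$ and $(\langle2\rangle,\eta,\text{Bott})$,
where $\langle q\rangle$ denotes $q$ points and $\eta$ the non-bounding circle.

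The index theory for $\langle q\rangle$ and $\eta$ is due to Rosenberg \cite{R}, and Botvinnik and Rosenberg \cite{BR} studied fibred versions of these two singularities. F\"uhring \cite{F1} and Hanke \cite{Ha} used singularities with psc links, away from the prime $2$, to construct psc-metrics on smooth manifolds. Our aim is an integral existence theorem for general links and general strata.

\subsection{Manifolds with singularities}
Let $\Sigma=(P_1,\dots,P_k)$ be closed oriented manifolds of dimensions $p_i$, called \emph{links}. A closed $\Sigma$-manifold $M$ has \emph{strata} $\beta_IM$, indexed by $I\subset\{1,\dots,k\}$, with $\beta_\emptyset M=M$. The boundary of $\beta_IM$ is the union of the faces $\beta_{I\cup i}M\times P_i$, $i\notin I$. Fix metrics $h_i$ on the links. A \emph{psc-metric} on $M$ is a family of psc-metrics $g_I$ on the strata, each a product near the faces and equal to $g_{I\cup i}+h_i$ on the $i$th face. This is the definition of \cite{Bot}, with the corners kept as in \cite{Ha}. The existence of such a metric does not depend on the $h_i$ (Lemma \ref{scale}).

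We call $M$ \emph{simply connected} if each nonempty stratum is connected and simply connected. Let $\cS$ be the family of those $I$ for which $\beta_IM$ is nonempty and $Spin$. We always assume that the $Spin$ structures on these strata are compatible with the product structures, for fixed $Spin$ structures on the links joining them.

Put $p_I=\sum_{i\in I}p_i$. Multiplication by the links defines a cube of spectra with vertices $S^{p_I}\wedge KO$ for $I\in\cS$ and a point otherwise. Let $KO^{\Sigma,\cS}$ be its total cofibre. The $Spin$ strata of an $n$-dimensional $M$ determine an index
\[
\alpha^\Sigma(M)\in KO_n^{\Sigma,\cS};
\]
see Section \ref{s2}. In the situation of \cite{Bot}, this is the index defined there. If $M$ is a smooth $Spin$ manifold, it is the usual $\alpha(M)\in KO_n$.

Let $\N$ be the unoriented bordism ring.

\begin{Definition}\label{tame}
A collection of closed $Spin$ manifolds is \emph{tame} if one of the following holds.
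\begin{itemize}
\item[(a)] Each member is a square in $\N$.
\item[(b)] The members of positive dimension that are nonzero in $\N$ have distinct dimensions and form a regular sequence in $\N$.
\end{itemize}
\end{Definition}

By Milnor \cite{Mi}, a manifold is a square in $\N$ exactly when its Stiefel--Whitney numbers involving an odd-degree class vanish. This holds for stably complex manifolds and for all $Spin$ manifolds of dimension at most $23$. So (a) allows any number of such links, and it includes the four collections of \cite{Bot}. Condition (b) allows one arbitrary link, together with any number of links that are finite sets or unoriented boundaries.

\subsection{Main geometric results}
Let $\mathbb B$ be a simply connected $Spin$ $8$-manifold with $\widehat A(\mathbb B)=1$ and vanishing Stiefel--Whitney numbers. In the next three theorems, $M$ is a simply connected closed $\Sigma$-manifold whose nonempty strata have dimension at least $5$. Strata may be empty.

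\begin{Theorem}\label{ThA}
Let $M$ and the links be $Spin$.
\begin{enumerate}
\item[\rm(1)] If $\Sigma$ is tame, then $M$ admits a psc-metric if and only if $\alpha^\Sigma(M)=0$.
\item[\rm(2)] For arbitrary $\Sigma$, the condition $\alpha^\Sigma(M)=0$ is necessary. It is equivalent to the existence of a psc-metric on $M\times\mathbb B^\nu$, where $\nu$ is the number of links of positive dimension that are nonzero in $\N$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{ThB}
Let $\Sigma$ be arbitrary. If no nonempty stratum of $M$ is $Spin$, then $M$ admits a psc-metric.
\end{Theorem}

Theorems \ref{ThA}(1) and \ref{ThB} are the two extreme cases of the following result.

\begin{Theorem}\label{ThC}
Suppose that the links joining two members of $\cS$ form a tame collection, and that $I\in\cS$ whenever $I\cup i\in\cS$ and $p_i=0$. Then $M$ admits a psc-metric if and only if $\alpha^\Sigma(M)=0$.
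\end{Theorem}

For other fundamental groups, and for disconnected strata, one maps the strata to a diagram of spaces $X=(X_I)$. There are corresponding groups $ko_n^\Sigma(X)$ and $H_n^\Sigma(X;\Z)$, defined in Section \ref{s2}.

\begin{Theorem}\label{ThD}
Let $G=SO$ and $\Sigma$ be arbitrary, or let $G=Spin$ and $\Sigma$ be tame. Let $M^n$ be a closed $\Sigma$-manifold with $G$-structure over $X$. Suppose that the maps $\beta_IM\to BG\times X_I$ are $2$-connected and that the nonempty strata have dimension at least $5$. Then $M$ admits a psc-metric if and only if its class in $H_n^\Sigma(X;\Z)$, respectively $ko_n^\Sigma(X)$, is the class of some $\Sigma$-manifold with $G$-structure over $X$ that carries a psc-metric.
\end{Theorem}

Without singularities, Theorem \ref{ThD} is the theorem of Stolz, Jung and F\"uhring; see \cite{St2,F1}.

\begin{Remark}
The bound $5$ cannot be lowered. Take $\Sigma=(S^2)$ and $M=(K3\#\overline{\mathbb{CP}}{}^2)\times D^3$. Its singular stratum is not $Spin$, and has no psc-metric by Seiberg--Witten theory.

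One would like to have Theorem \ref{ThC} with neither of its two hypotheses, and in particular Theorem \ref{ThA}(1) for every $\Sigma$. We do not prove this, and we know no counterexample.
\end{Remark}

\subsection{Key ideas of the proof}
As in \cite{Bot}, we combine surgery with Stolz's $\mathbb{HP}^2$-bundles. Botvinnik's argument rests on an equivalence $MSpin^\Sigma\simeq MSpin\wedge X_\Sigma$, which lets one smash Stolz's splitting with $X_\Sigma$. For general links, $MSpin^\Sigma$ is only known to be an $MSpin$-module, whereas Stolz's splitting is a splitting of spectra. This is the main difficulty.

We replace the splitting by a ring spectrum $U$, obtained by killing the $\mathbb{HP}^2$-bundles multiplicatively. A bordism class that dies over $U$ has a psc representative. At the prime $2$ we construct an $MSpin$-module $E$ that maps to $U$ and differs from $ko$ only by Eilenberg--MacLane spectra. This settles the case of links that bound in $\N$. We reduce tame links to that case by passing to a quotient by a regular sequence. The same module $E$ reduces the necessity of the index condition to the index theorem for $\Z/q$-manifolds.

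Section \ref{s2} contains definitions. Sections \ref{s3}--\ref{s6} contain the homotopy theory, and Section \ref{s7} the metric constructions. The theorems are proved in Section \ref{s8}.

\section{Manifolds with singularities}\label{s2}

\subsection{General definition}
As a tool we allow a link to be \emph{fibred}. It is then a bundle $P_i\to B_i$ over a closed manifold, with closed Riemannian fibre of dimension $p_i$ and compact structure group acting by isometries. It comes with a connection, and with an orientation or a $Spin$ structure along the fibres. The link is \emph{ordinary} if $B_i$ is a point. Put $B_I=\prod_{i\in I}B_i$.

A \emph{diagram} $X$ consists of the following data:
\begin{itemize}
\item an upward closed family $\mathcal U$ of index sets;
\item CW complexes $X_I$, $I\in\mathcal U$, possibly empty, with compatible maps $X_J\to X_I$ for $I\subset J$;
\item groups $G_I\in\{Spin,SO\}$, the indices with $G_I=Spin$ forming an upward closed family.
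\end{itemize}
We require $P_i$ to be $Spin$ if $G_I=Spin$ and $X_{I\cup i}\ne\emptyset$ for some $I\not\ni i$. In the theorems of the introduction, $\mathcal U$ consists of all index sets.

A \emph{closed $n$-dimensional $\Sigma$-manifold over $X$} consists of compact $G_I$-manifolds $\beta_IM$, $I\in\mathcal U$, of dimension $n-p_I-|I|$, with maps to $X_I\times B_I$. The boundary of $\beta_IM$ is a union of collared faces $\p_i\beta_IM$, $i\notin I$, and $\p_i\beta_IM$ is identified with the pullback of $P_i$ to $\beta_{I\cup i}M$. These identifications respect corners, normal structures and reference maps, as in \cite{Baas}. Bordisms are defined in the same way, with two additional faces for the ends. We obtain groups $\Omega_n^\Sigma(X)$.

An \emph{adapted metric} is a family of metrics $g_I$, each a product in the collars. On $\p_i\beta_IM$ the metric $g_I$ is the submersion metric determined by $g_{I\cup i}$, the pulled back connection and a link metric $h_i$. For an ordinary link $h_i$ is arbitrary; for a fibred link it is a multiple of the given fibre metric. Adapted metrics exist and extend from the ends of a bordism, by downward induction on $I$. A bordism class is \emph{positive} if it has a representative with an adapted metric in which all $g_I$ are psc.

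\subsection{Classifying spectra}
Use strictly commutative models of the ring spectra $MSpin\to MSO$. Embed $P_i$ fibrewise in $B_i\times V_i$, where $V_i$ is a Euclidean space. The collapse maps of these embeddings give a commutative cube with vertices
\[
S^{p_I}\wedge MG_I\wedge(X_I\times B_I)_+\qquad(I\in\mathcal U),
\]
and a point for $I\notin\mathcal U$. Let $D(\Sigma;X)$ be its total cofibre.

\begin{Lemma}\label{PT}
$\Omega_n^\Sigma(X)\cong\pi_nD(\Sigma;X)$.
\end{Lemma}
\begin{proof}
For a large Euclidean space $V$, embed the strata neatly,
\[
\beta_IM\subset V\times\prod_{i\notin I}\bigl(V_i\times[0,\infty)\bigr),
\]
using the embeddings of the links near the faces. Smash the collapse map of $\beta_IM$ with the identity of the one-point compactification of $\prod_{i\in I}(V_i\times(-\infty,0])$. These maps agree on the common faces of the orthants of $V\times\prod_i(V_i\times\mathbb R)$. They therefore define a map from a sphere to the total cofibre. The resulting homomorphism commutes with the Bockstein--Sullivan exact sequences \cite{Baas} for the last link. Induction on $k$, Thom's theorem and the five lemma finish the proof.
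\end{proof}

Suppose that the links are ordinary and all $G_I$ equal $G$. Put $A=MG$, and write $\ot$ for the smash product of $A$-modules. The cube is then the tensor product of the arrows $P_i\colon S^{p_i}\wedge A\to A$, smashed with $X_+$. So $D(P;X)$ makes sense for arbitrary classes $P_i\in\pi_*A$. The orientations $MSpin\to ko\to KO$ and $MSO\to H\Z$ are maps of commutative ring spectra \cite{Jo}. We put
\[
ko^\Sigma_n(X)=\pi_n(ko\ot D(\Sigma;X)),\qquad H^\Sigma_n(X;\Z)=\pi_n(H\Z\ot D(\Sigma;X)).
\]

For $\cS$ as in the introduction, let $X^\cS$ be the $Spin$ diagram on the upward closure of $\cS$ that is a point on $\cS$ and empty elsewhere. A link that does not join two members of $\cS$ contributes only zero maps to its cube, and we replace it by $0\in\pi_{p_i}MSpin$. The $Spin$ strata of $M$ define a class in $\pi_nD(\Sigma;X^\cS)$. The index $\alpha^\Sigma(M)$ is its image in the homotopy of $KO\ot D(\Sigma;X^\cS)=KO^{\Sigma,\cS}$.

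\section{The ring spectrum $U$}\label{s3}

Let $(A,R,F,\Gamma)$ be either
\[
(MSpin,\ ko,\ \mathbb{HP}^2,\ PSp(3))\qquad\text{or}\qquad(MSO,\ H\Z,\ \mathbb{CP}^2,\ SU(3)\rtimes\Z/2).
\]
Let $\fI$ be the fibre of the orientation $\alpha\colon A\to R$. For a map of spectra $z\colon Z\to A$, let $A/z$ be the cofibre of its $A$-linear extension $A\wedge Z\to A$. For classes $y_i\in\pi_*A$, put $K(y_1,\dots,y_m)=A/y_1\ot\dots\ot A/y_m$. A map of $A$-modules under $A$ is called \emph{unital}.

The universal $F$-bundle defines an $A$-linear transfer $T\colon A\wedge S^{\dim F}\wedge B\Gamma_+\to A$. We use the following results.

\begin{Theorem}[Stolz, Kreck--Stolz, F\"uhring]\label{input}
The map $T$ lifts to $\fI$. The lift is onto on homotopy groups, and at the prime $2$ it has a section as a map of spectra. The ring $\pi_*A[\frac12]$ is polynomial, and the ideal $\pi_*\fI[\frac12]$ is generated by a subset of a set of polynomial generators.
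\end{Theorem}

For $MSpin$ see \cite{St1,St2,KS}. For $MSO$, F\"uhring \cite{F2} proves surjectivity on homotopy groups. He also proves that the lift is split surjective on mod $2$ homology comodules, and that the Adams spectral sequence of its source collapses. Source and target are then $2$-locally wedges of suspensions of $H\Z_{(2)}$ and $H\F$. Every comodule map between such spectra is realized, which gives the section.

Let $C$ be the cofibre of $T$, and let $C^{\ot\infty}$ be the colimit of its tensor powers. Let $U$ be the free associative $A$-algebra on the unital module $C$, that is, its James construction. Write $u\colon A\to U$ for the unit. The lift of $T$ gives a unital map $U\to R$.

By Theorem \ref{input}, the composite $\fI\to A\to U$ is zero on homotopy groups, and at $2$ it is null as a map of spectra. So there is a unital map $A/z\to U$ whenever $z$ factors through $\fI$, provided that $Z$ is a sphere or we work at $2$.

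\begin{Lemma}\label{chess}
There is a unital map $U\to C^{\ot\infty}$.
\end{Lemma}
\begin{proof}
Let $FI$ be the category of finite sets and injections. Under disjoint union, $FI^{op}$ is the free symmetric monoidal $\infty$-category on an object with a map to the unit. So it suffices to treat the universal case: functors from $FI$ to spectra under Day convolution, with $T\colon\Phi\to\mathbf 1$ and $\Phi$ represented by a point. Here $\Phi^{\ot j}$ is represented by a set $[j]$ with $j$ elements.

The James filtration of $U$ has quotients $S^j\wedge\Phi^{\ot j}$. The obstruction to extending a map over the $j$th stage therefore lies in $\pi_{j-1}C^{\ot\infty}([j])$. The spectrum $C^{\ot m}([j])$ has a $t$-cell for each matching of size $t$ between $[j]$ and $[m]$. It is the suspension spectrum of the unreduced suspension of the $j\times m$ chessboard complex. That complex is $(j-2)$-connected for $m\ge2j-1$ \cite{BLVZ}, so the obstruction group is zero.
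\end{proof}

The main homotopy-theoretic result is the following.

\begin{Theorem}\label{main}
Let $D=D(\Sigma;X)$, with ordinary links and all $G_I$ equal to $G$. If $G=Spin$, assume that $\Sigma$ is tame. Then every class of $\pi_*D$ that dies in $R\ot D$ also dies in $U\ot D$.
\end{Theorem}

By compactness we may assume that the $X_I$ are finite. It suffices to argue after inverting $2$ and after localizing at $2$.

After inverting $2$, the module $R$ is the colimit of the modules $K(y_1,\dots,y_m)$, where the $y_i$ are the polynomial generators in Theorem \ref{input}. Multiplying unital maps $A/y_i\to U$ gives a unital $A$-linear map
\begin{equation}\label{odd}
e\colon R[\tfrac12]\longrightarrow U[\tfrac12].
\end{equation}
Thus $u=e\alpha$, and Theorem \ref{main} holds away from $2$ for all $\Sigma$. At the prime $2$ we need two more lemmas. The first allows us to change the links.

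\begin{Lemma}\label{untwist}
Write $P_i=P_i'+P_i^\circ$ in $\pi_*A$, and put $D=D(P;X)$ and $D^\circ=D(P^\circ;X)$. Suppose that unital maps $K(P')\to V\to U$ are given.
\begin{enumerate}
\item[\rm(1)] There is an $A$-linear map $D\to V\ot D^\circ$, natural in $X$, that induces an equivalence $U\ot D\simeq U\ot D^\circ$.
\item[\rm(2)] Suppose that every class of $\pi_*(V\ot D^\circ)$ that dies in $R\ot V\ot D^\circ$ maps to zero in $U\ot D^\circ$. Then the conclusion of Theorem \ref{main} holds for $D$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The classes $P_i$ and $P_i^\circ$ agree in $\pi_*(A/P_i')$. Hence there is a map from the arrow $P_i$ to the arrow $A/P_i'\ot P_i^\circ$ that is the unit at both ends. Tensor these maps over $i$, compose with $K(P')\to V$, and smash with $X_+$. This gives a map of cubes whose $U$-linear extension is an equivalence at every vertex. Taking total cofibres proves (1). Part (2) follows.
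\end{proof}

\begin{Lemma}\label{extend}
Let $V\to V'$ be a map of $A$-modules that is injective on homotopy groups, with $V$ unital. Suppose that multiplication by each of $y_1,\dots,y_m\in\pi_*A$ is null as an $A$-linear self-map of $V'$. Then there is a unital map $K(y_1,\dots,y_m)\to V$.
\end{Lemma}
\begin{proof}
Put $K_i=K(y_1,\dots,y_i)$, and suppose that $[K_{i-1},V]_*\to[K_{i-1},V']_*$ is injective. Since $y_i$ annihilates the target, it annihilates the source. The long exact sequences for $K_i=K_{i-1}/y_i$ thus break into short exact sequences. It follows that $[K_i,V]_*\to[K_{i-1},V]_*$ is onto and that $[K_i,V]_*\to[K_i,V']_*$ is injective. Now use induction.
\end{proof}

\section{The spectra $MSO^\Sigma$}\label{s4}

We prove Theorem \ref{main} for $A=MSO$, localized at $2$. By Wall \cite{W}, the module $\pi_*(A/2)$ is the subring
\[
\mathcal W=\F[a_j,b_j,c_i]\subset\N,
\]
over which $\N$ is free. Here $j$ is not a power of $2$, $i\ge2$, and the degrees are $|a_j|=2j-1$, $|b_j|=2j$ and $|c_i|=2^i$. The Bockstein is the derivation with $\p b_j=a_j$ and $\p a_j=\p c_i=0$. Its kernel is the image of $\pi_*A$. In positive degrees this kernel lies in the ideal generated by the regular sequence
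\begin{equation}\label{wall}
a_j,\quad b_j^2,\quad c_i.
\end{equation}
The members of \eqref{wall} have distinct degrees.

The class $b_j$ is a map $\mu_j\colon S^{2j-1}\cup_2e^{2j}\to A$, and it factors through $\fI$. Lift $a_j$ to $\pi_*A$ as the restriction of $\mu_j$ to the bottom cell, and choose any lifts of $b_j^2$ and $c_i$. Let $K$ be the quotient of $A$ by this infinite sequence. Define a unital map $\kappa\colon K\to U$ as a product of unital maps, using $A/a_j\to A/\mu_j\to U$ on the factor $A/a_j$.

Passing to cofibres, $\mu_j$ induces a class $\bar b_j\in\pi_{2j}(A/a_j)$. This class has boundary $\pm2$, reduces to $b_j$ modulo $2$, and dies in $A/\mu_j$. The group $\pi_*(K/2)$ is the quotient of $\mathcal W$ by \eqref{wall}, so it is concentrated in even degrees. Therefore $\pi_*K$ is torsion free. The square-free monomials in the $\bar b_j$ form a basis of it, as one checks modulo $2$ by mapping to $MO\ot K$. This has two consequences.

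First, $K\to H\Z\ot K$ is injective on homotopy groups. Indeed, a monomial of length $t$ maps to $\pm2^t$ times the product of the cells attached along the corresponding $a_j$.

Second, let $W$ be the wedge of spheres indexed by these monomials. Then $A\wedge W\to K$ has a section as a map of spectra, since its composite with a $2$-local section $H\Z\wedge W\to A\wedge W$ is an equivalence. The map $\kappa$ is null on all summands of $A\wedge W$ except the bottom one.

Put $P_i^\circ=P_i$ if $p_i=0$, and $P_i^\circ=0$ otherwise. Then $P_i'=P_i-P_i^\circ$ acts as zero on $H\Z\ot K$. By Lemma \ref{extend} there is a unital map $K(P')\to K$. Moreover $D^\circ=A\wedge Z$ for a spectrum $Z$.

Let $z\in\pi_*(K\wedge Z)$ die in $H\Z\ot K\wedge Z$. Lift $z$ to $A\wedge W\wedge Z$, and let $z_0\in\pi_*(A\wedge Z)$ be the bottom component of the lift. Then $\kappa(z)=u(z_0)$. Applying $U\to H\Z$ shows that $\alpha(z_0)=0$, so $z_0$ comes from $\fI\wedge Z$. Since $\fI\to U$ is null as a map of spectra, $\kappa(z)=0$. Lemma \ref{untwist}(2) completes the proof. \qed

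\section{Homotopy structure of $MSpin$-modules}\label{s5}

In this section and the next, $A=MSpin$ and everything is localized at $2$. Modules are bounded below and of finite type. Put $H=H\F$. Let $\cA(1)$ be the subalgebra of the Steenrod algebra $\cA$ generated by $Sq^1$ and $Sq^2$, and let $Q_0,Q_1\in\cA(1)$ be the Milnor primitives.

\subsection{Known results}
We use the following facts from \cite{ABP,GP,St1,St2}. There is a map of comodule algebras $H_*ko\to H_*A$ that splits $\alpha_*$. For an $A$-module $V$, put $\bH V=\F\ot_{H_*ko}H_*V$. This is a homological functor to $\cA(1)_*$-comodules, and there is a natural isomorphism
\[
H_*V\cong\cA_*\square_{\cA(1)_*}\bH V.
\]
In particular $H_*V$ and $\bH V$ have the same primitives. We have $\bH ko=\F$ and $\bH(A\wedge Z)=\bH A\ot H_*Z$.

The algebra $\bH A$ is the direct sum of a free $\cA(1)$-module and one summand for each partition with no part equal to $1$. For a partition of $j$, the summand is $\F$ in degree $4j$ if $j$ is even. If $j$ is odd, it is the dual of the joker $\cA(1)/\cA(1)Sq^3$, in degrees $4j-2,\dots,4j+2$. Correspondingly, $A$ is a wedge of suspensions of $ko$, $ko\langle2\rangle$ and $H$, and $\alpha$ has a section $s$ as a map of spectra.

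Let $Z_j$ be a finite spectrum whose homology is the summand just described; for odd $j$ see \cite{Ba}. Both Margolis homologies $H(H_*Z_j;Q_i)$, $i=0,1$, are $\F$ in degree $4j$. The joker is self-dual up to a shift, and its tensor square is a shift of $\F$ plus a free module.

An $\cA(1)$-module with trivial Margolis homologies is free, and a map inducing isomorphisms on them is a stable equivalence \cite{AM,Mar}. We call $V$ \emph{elementary} if $\bH V$ is free over $\cA(1)$. It is then a wedge of suspensions of $H$, and the Hurewicz map identifies $\pi_*V$ with the primitives.

Let $\Xi$ be a finite spectrum whose cohomology is free over $\cA(1)$ on one generator in degree $0$ \cite{DM}. Define $\Theta$ by the cofibre sequence
\[
\Theta\xrightarrow{\ \iota\ }S^0\longrightarrow\Xi.
\]
The map $\iota$ is zero in homology. For every $V$, the smash product of $V$ with $\Xi$ or its dual is elementary. Hence $[S^n\wedge\Xi,V]\cong\bH_{n+6}V$, and restriction to the bottom cell gives a homomorphism
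\[
\operatorname{tr}\colon\bH_{n+6}V\longrightarrow\pi_nV,
\]
natural for $A$-linear maps. Its composite with the Hurewicz map is the action of the top class of $\cA(1)$. In particular, $\operatorname{tr}$ is onto if $V$ is elementary.

We call $D$ \emph{flat} if $H_*D$ is free over $H_*A$. Then $\bH(V\ot D)=\bH V\ot_{\bH A}\bH D$. Filtering $\bH D$ by the degrees of its generators shows that $V\ot D$ is elementary if $V$ is. The dual of a finite flat module is flat.

\subsection{Generators}

\begin{Lemma}\label{spherical}
Let $Z$ be a smash product of spectra $Z_j$ and their duals. Every primitive of $H_*(A\wedge Z)$ is spherical.
\end{Lemma}
\begin{proof}
Smash the wedge decomposition of $A$ with $Z$. The cohomology of each piece is a free $\cA$-module plus at most one shifted copy of $H^*ko$ or $H^*ko\langle2\rangle$. The free part splits off as an Eilenberg--MacLane spectrum \cite{Mar}. The rest has cyclic cohomology, so its only primitive is the bottom class, which is spherical.
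\end{proof}

\begin{Lemma}\label{gens}
There are maps $x_j\colon Z_j\to\fI$, $j\ge2$, such that $H(\bH A;Q_i)=\F[x_2,x_3,\dots]$ for $i=0,1$. Here $x_j$ also denotes the image of the generator of $H(H_*Z_j;Q_i)$.
\end{Lemma}
\begin{proof}
The computation of $Q_0$-homology is standard (compare \cite{GP,St1}), and we recall it. In
\[
H^*BSpin=\F[w_i\mid i\ge4,\ i\ne2^a+1]
\]
we have $Sq^1w_{2i}=w_{2i+1}$. The generator $w_{2^a}$ may be replaced by the Wu class $v_{2^a}$, which is a cycle. So the $Sq^1$-homology is polynomial on the $v_{2^a}$, $a\ge2$, and the $w_{2i}^2$ with $i$ not a power of $2$. The classes $w_i^2$ and $v_{4i}$ generate a Hopf subalgebra of cycles on which the Verschiebung is onto. The dual of the $Sq^1$-homology therefore has no nilpotents. By Borel's theorem and the Thom isomorphism, $H(H_*A;Q_0)$ is polynomial with one generator in each degree $4j$, $j\ge1$.

The comodule $H_*A$ has a filtration with associated graded $H_*ko\ot\bH A$, and $H(H_*ko;Q_0)$ is polynomial on a class of degree $4$. The resulting spectral sequence is concentrated in even degrees, so it collapses. Thus $H(\bH A;Q_0)$ is polynomial with one generator in each degree $4j$, $j\ge2$.

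The non-free summands of $\bH A$ index bases of both Margolis homologies, and the structure constants in the two bases agree. Indeed, $H_*Z_a\ot H_*Z_b$ is $H_*Z_{a+b}$ plus a free module. A map $H_*Z_{a+b}\to H_*Z_c$ is zero on Margolis homology unless $c=a+b$, and in that case it is zero or the identity.

For each $j\ge2$, choose a summand $H_*Z_j\subset\bH A$ that carries an indecomposable. By Lemma \ref{spherical}, the inclusion is induced by a map $z\colon Z_j\to A$. The map $\alpha z$ is zero in homology, since $\bH ko$ is concentrated in degree $0$. Take for $x_j$ a lift of $z-s\alpha z$.
\end{proof}

\subsection{An approximation to $ko$}
For a map $z\colon Z\to A$, let $L_z$ be the cofibre of the composite $A\wedge\Theta\wedge Z\xrightarrow{\iota}A\wedge Z\to A$. It is flat, and there is a unital map $w\colon L_z\to A/z$. This is a topological version of a construction of Carlson \cite{Ca}. Put
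\[
E=\operatorname{colim}_m\,L_{x_2}\ot\dots\ot L_{x_m}.
\]
Choose unital maps $A/x_j\to U$. Let $e\colon E\to U$ be the product, in increasing order, of the composites $L_{x_j}\to A/x_j\to U$. Let $\fJ$ be the fibre of $E\to U\to ko$.

\begin{Proposition}\label{E}
The module $E$ is flat, and $\fJ$ is elementary. Moreover:
\begin{enumerate}
\item[\rm(1)] If $D$ is flat, then $\fJ\ot D\to U\ot D$ is zero on homotopy groups.
\item[\rm(2)] Let $D$ be finite and flat. An $A$-linear map $D\to E$ is null if it is zero in homology and its composite to $ko$ is null.
\end{enumerate}
\end{Proposition}
\begin{proof}
For any $V$ there is an exact sequence
\[
0\to\bH V\to\bH(L_{x_j}\ot V)\to H_*(S^1\wedge\Theta\wedge Z_j)\ot\bH V\to0.
\]
It receives a map from the sequence of $S^0\to\Xi\to S^1\wedge\Theta$ smashed with $Z_j\wedge V$, whose middle term is free. So its connecting map in Margolis homology is multiplication by $x_j$. By Lemma \ref{gens} and induction, both Margolis homologies of $\bH E$ are $\F$ in degree $0$. Hence $\bH\fJ$, which is the part of $\bH E$ in positive degrees, is free.

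Since $\iota$ is zero in homology, the image of $\bH L_{x_j}$ in $\bH(A/x_j)$ comes from $\bH A$. The image of $\bH A$ in $\bH U$ is $\F$ in degree $0$, because $\fI\to U$ is null. As $\bH E$ is spanned by products of classes from the $L_{x_j}$, the map $\bH\fJ\to\bH U$ is zero.

For flat $D$, the map $\bH(\fJ\ot D)\to\bH(U\ot D)$ is then zero too. Every homotopy class of the elementary module $\fJ\ot D$ is in the image of $\operatorname{tr}$. Naturality of $\operatorname{tr}$ proves (1).

In (2), the map is a homotopy class of $D^\vee\ot E$ with zero Hurewicz image. It comes from the elementary module $D^\vee\ot\fJ$, whose homology injects into that of $D^\vee\ot E$. So it is zero.
\end{proof}

If the classes $P_i^\circ$ have degree zero or zero Hurewicz image, then $D(P^\circ;X)$ is flat. Indeed, the cube defining $H\wedge D(P^\circ;X)$ depends only on the Hurewicz images, which are $0$ or $1$. This module is therefore $H\wedge A\wedge Z$ for a spectrum $Z$.

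\begin{Corollary}\label{bott}
Let $\Sigma$ be any collection of $Spin$ links, and let $\nu$ be as in Theorem \ref{ThA}. If $x\in\pi_*D(\Sigma;X)$ dies over $ko$, then $[\mathbb B]^\nu x$ dies over $U$.
\end{Corollary}
\begin{proof}
Filter $D=D(\Sigma;X)$ by how many of the $\nu$ links belong to $I$. There are $\nu+1$ layers, all flat. The image of $x$ in $E\ot D$ comes from $\fJ\ot D$. The class $[\mathbb B]$ has zero Hurewicz image, so it annihilates the homotopy of an elementary module. Hence the image of $[\mathbb B]^\nu x$ comes from $\fJ$ tensored with the bottom layer. Apply Proposition \ref{E}(1).
\end{proof}

\section{The spectra $MSpin^\Sigma$ for tame singularities}\label{s6}

\subsection{Regular quotients}
Call $y\in\pi_*A$ \emph{inert} if there is a unital map $f\colon A/y\to U$ with the following property. For every finite flat $D$ and every $A$-linear $\ell\colon D\to E$, the product
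\[
(fw)\cdot(e\ell)\colon L_y\ot D\longrightarrow U
\]
factors through $e$.

\begin{Lemma}\label{inert}
The following classes are inert:
\begin{enumerate}
\item[\rm(1)] the images in $\pi_*A$ of the classes $\operatorname{tr}(v)$, $v\in\bH\fI$;
\item[\rm(2)] the classes in the image of $m\cdot x\colon A\wedge Z'\wedge Z\to A$, where $m\colon Z'\to\fI$ and $x\colon Z\to\fI$ are maps from finite spectra.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Here $y$ extends to a map $t\colon S^{|y|}\wedge\Xi\to\fI$. Let $f$ be a composite $A/y\to A/t\to U$. Since $\Theta\to S^0\to\Xi$ is null, the map $L_y\to A/t$ lifts to a map $\rho\colon L_y\to A$. Then $(fw)\cdot(e\ell)=e\circ(\rho\ot\ell)$.

(2) The map $(x\iota)\cdot\ell\colon\Theta\wedge Z\wedge D\to E$ is zero in homology because $\iota$ is. It is null in $ko$ because $\alpha x$ is null. By Proposition \ref{E}(2), $\ell$ extends to a map $\ell'\colon L_x\ot D\to E$.

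Let $V$ be the cofibre of $m\cdot(x\iota)\colon A\wedge Z'\wedge\Theta\wedge Z\to A$. There is a commutative square of unital maps
\[
\begin{array}{ccc}
V&\longrightarrow&L_x\\
\downarrow&&\downarrow\\
A/m&\longrightarrow&A/m\ot L_x.
\end{array}
\]
The given lift of $y$ defines a map $L_y\to V$, and the composite $L_y\to A/m$ factors through $w\colon L_y\to A/y$. Choose a unital map $g\colon A/m\to U$, and let $f$ be the composite $A/y\to A/m\to U$.

Restrict $g\cdot(e\ell')\colon A/m\ot L_x\ot D\to U$ to $L_y\ot D$ along the two routes through the square. One route gives $(fw)\cdot(e\ell)$. The other gives a map that factors through $e\ell'$.
\end{proof}

Let $\xi_j\in\pi_*A$ be the restriction of $x_j$ to the bottom cell. These classes have distinct degrees. We say that $y$ is \emph{in normal form} if it is a sum of classes as in Lemma \ref{inert} and at most one $\xi_j$. Such a class satisfies $\alpha(y)=0$.

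\begin{Lemma}\label{normal}
Every class of positive degree in $\pi_*A$ has the same Hurewicz image as a class in normal form.
\end{Lemma}
\begin{proof}
Each monomial $\mu\ne1$ in the $x_j$ defines a map $Z_\mu\to\fI$ from a smash product of spectra $Z_j$. By Lemma \ref{gens}, the map $\bigoplus_\mu H_*Z_\mu\to\bH\fI$ is a stable equivalence. So every primitive of $\bH\fI$ is a sum of images of primitives of the $H_*Z_\mu$ and a multiple of the top class of $\cA(1)$. The last term is the Hurewicz image of a class $\operatorname{tr}(v)$. The other terms are realized in $\pi_*(A\wedge Z_\mu)$, by Lemma \ref{spherical}. If $\mu$ has length at least two, this gives a class as in Lemma \ref{inert}(2). If $\mu=x_j$, the only primitive is the bottom class, and it gives $\xi_j$.
\end{proof}

The ring $H_*MO$ is free over $\N$. It is also free over $H_*A$, since $H_*BSpin\to H_*BO$ is an inclusion of connected Hopf algebras. Consequently, $Spin$ classes that form a regular sequence in $\N$ form one in $H_*A$. Likewise, membership in an ideal generated by $Spin$ classes passes from $\N$ to $H_*A$.

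\begin{Proposition}\label{regular}
Let $y_1,\dots,y_r$ be classes in normal form, of distinct positive degrees, that form a regular sequence in $\N$. Put $K=K(y_1,\dots,y_r)$.
\begin{enumerate}
\item[\rm(1)] There is a unital map $\kappa\colon K\to U$ such that, for flat $D$, every class of $\pi_*(K\ot D)$ that dies in $ko\ot K\ot D$ maps to zero in $U\ot D$.
\item[\rm(2)] The map $\pi_*(K\ot E)\to\pi_*(K\ot ko)\oplus H_*(K\ot E)$ is injective.
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $L=L_{y_1}\ot\dots\ot L_{y_r}$, and let $w\colon L\to K$ be the natural map. We first show:
\begin{itemize}
\item[$(*)$] For flat $D$, the map $\pi_*(L\ot D)\to\pi_*(K\ot D)$ is onto. A class with zero Hurewicz image has a lift with zero Hurewicz image.
\end{itemize}
Replace the factors one at a time. At each step, $y=y_j$ acts injectively on $H_*V$, where $V$ is $K(y_1,\dots,y_{j-1})$ tensored with a flat module. The cofibre sequence
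\[
S^{|y|}\wedge\Xi\wedge V\longrightarrow L_y\ot V\longrightarrow V/y
\]
is therefore short exact in homology. Its first term is elementary, so the connecting map is zero on homotopy groups. All primitives of that term are spherical, so a lift can be corrected to have zero Hurewicz image. This proves $(*)$.

(1) For a sum $y=y'+y''$ there are unital maps $A/y\to A/y'\ot A/y''$ and $L_y\to L_{y'}\ot L_{y''}$, compatible with $w$. Use these to map $K$ to a tensor product of modules $A/y'$ with $y'$ inert, followed by modules $A/\xi_j$ in increasing order of $j$. No $j$ occurs twice, because the $y_i$ have distinct degrees.

Define $\kappa$ as the product of the maps $f$ on the inert factors and the maps $A/\xi_j\to A/x_j\to U$ on the others. On $\bigotimes L_{\xi_j}$ this product factors through $e$, by the definition of $e$. Adding the inert factors one at a time from the left gives
\[
\kappa w=e\ell\qquad\text{for some }\ell\colon L\to E.
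\]

Let $z\in\pi_*(K\ot D)$ die in $ko\ot K\ot D$. By $(*)$ we have $z=w(z')$. The class $\ell(z')\in\pi_*(E\ot D)$ has the same image in $ko\ot D$ as $\kappa(z)$, and this image is zero. So $\ell(z')$ comes from $\fJ\ot D$. Proposition \ref{E}(1) gives $\kappa(z)=e\ell(z')=0$.

(2) Let $z$ be in the kernel. By $(*)$ it lifts to a class $z'\in\pi_*(L\ot E)$ with zero Hurewicz image. Since $\alpha(y_j)=0$, the map $L\ot ko\to K\ot ko$ is a wedge of suspensions of the maps $ko\wedge\Theta^{\wedge t}\to ko$.

The tower $ko\wedge\Theta^{\wedge t}$ is an Adams resolution, and the Adams spectral sequence of $ko$ collapses at $E_2$. A class in one stage that lifts to the next stage and dies in the previous one is the boundary of a $d_1$-cycle. It therefore has infinite filtration and is zero. It follows that $\pi_*(ko\wedge\Theta^{\wedge t})\to\pi_*ko$ is injective on classes with zero Hurewicz image.

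Thus $z'$ dies in $L\ot ko$, and so comes from the elementary module $L\ot\fJ$. The homology of this module injects into that of $L\ot E$. Hence $z'=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $MSpin$}
Suppose first that Definition \ref{tame}(b) holds. If $P_i$ has positive dimension and is nonzero in $\N$, let $P_i'$ be a class in normal form with the same Hurewicz image. Otherwise put $P_i'=0$. Let $K$ be the quotient of $A$ by the nonzero $P_i'$. There is a unital map $K(P')\to K$, and $D^\circ=D(P-P';X)$ is flat. Apply Proposition \ref{regular}(1) and Lemma \ref{untwist}(2).

Now suppose that Definition \ref{tame}(a) holds. Put $P_i^\circ=P_i$ if $p_i=0$, and $P_i^\circ=s\alpha(P_i)$ otherwise. Classes of positive degree in $ko$ have zero Hurewicz image. So $D^\circ$ is again flat, and $P_i'=P_i-P_i^\circ$ satisfies $\alpha(P_i')=0$.

If a $Spin$ manifold is bordant in $\N$ to $N\times N$, then the Stiefel--Whitney numbers of $N$ involving $w_1$ vanish. Thus $N$ is bordant to an oriented manifold \cite{W}. Hence each $P_i'$ lies in the ideal of $\N$ generated by the squares of finitely many members of \eqref{wall}. These squares are represented by $Spin$ manifolds \cite{An}. By Lemma \ref{normal} they are represented by classes $y_1,\dots,y_r$ in normal form, which satisfy the hypotheses of Proposition \ref{regular}. Put $K=K(y_1,\dots,y_r)$.

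We claim that each $y=y_j$ acts as zero on the $H\wedge A$-module $H\wedge A/y$. Let $S$ be a commutative ring spectrum in which $y$ is not a zero divisor. Multiplication by $y$ on $S/y$ is the boundary map followed by a unique class in $\pi_{2|y|+1}(S/y)$, and this class is natural in $S$ (compare \cite{Str}). Being a square, $y\in\N$ comes from $\pi_*MU$ \cite{Mi}, where the class vanishes for degree reasons. So it vanishes for $S=H\wedge MO$. Since $H_*A/(y)\to H_*MO/(y)$ is injective, it vanishes for $S=H\wedge A$. This proves the claim.

The Hurewicz image of $P_i'$ lies in $(y_1,\dots,y_r)H_*A$. Therefore $P_i'$ acts as zero on $H\wedge K\ot E$. It also acts as zero on $K\ot ko$. By Proposition \ref{regular}(2) and Lemma \ref{extend}, there is a unital map $K(P')\to K\ot E$.

Take $V=K\ot E$, with the map $\kappa\cdot e\colon V\to U$. Proposition \ref{regular}(1), applied to the flat module $E\ot D^\circ$, verifies the hypothesis of Lemma \ref{untwist}(2). \qed

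\section{Surgery for $\Sigma$-manifolds}\label{s7}

We use repeatedly that if a path of metrics $g_t$ is traversed slowly, then the scalar curvature of $g_t+dt^2$ is arbitrarily close to that of $g_t$.

\subsection{Changing and removing links}
The first lemma is a variant of Hanke's scaling construction \cite{Ha}.

\begin{Lemma}\label{scale}
Let the links be ordinary, and let $M$ have a psc-metric with link metrics $h_i$.
\begin{enumerate}
\item[\rm(1)] There is $c>0$ such that, for all $\lambda_i\ge1$, there is an adapted metric with link metrics $\lambda_ih_i$ and scalar curvature at least $c$ on every stratum. The metric $g_I$ is unchanged if $\lambda_i=1$ for all $i\notin I$.
\item[\rm(2)] $M$ has a psc-metric for every choice of link metrics. In particular, the positive classes form a subgroup.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) For $\lambda\ge1$, the scalar curvature of $g_{I\cup i}+\lambda h_i$ is a convex combination of those of $g_{I\cup i}+h_i$ and $g_{I\cup i}$. Attach to the $i$th face of every stratum a long cylinder, along which $\lambda$ increases from $1$ to $\lambda_i$. Do this for each $i$ in turn.

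(2) Choose paths $h_i(t)$ from $h_i$ to the desired metrics. Apply (1) with all $\lambda_i$ equal to a large $\lambda$. The scalar curvatures of the $\lambda h_i(t)$ are then small compared with $c$. Attach cylinders along these paths, and multiply the resulting metric by $1/\lambda$.
\end{proof}

The next lemma extends to fibred links a construction used in \cite{F1,Ha}.

\begin{Lemma}\label{remove}
Let $P_0$ be a link whose fibre metric has positive scalar curvature. Extend $X$ to a diagram $X'$ for $\Sigma\cup\{P_0\}$, defined at $I\cup0$ exactly when $I\in\mathcal U$. If $x\in\Omega_n^\Sigma(X)$ has positive image in $\Omega_n^{\Sigma\cup\{P_0\}}(X')$, then $x$ is positive.
\end{Lemma}
\begin{proof}
Let $W$ be a bordism from a representative $M$ of $x$ to a manifold $M'$ with a psc-metric. After straightening the corner $\p_0M'$, it is a $\Sigma$-bordism from $M$ to $M'\cup\p_0W$.

Extend the metric of $\beta_0M'$ to an adapted metric on $\beta_0W$. Give the strata of $\p_0W$ the submersion metrics with fibre metric $\epsilon h_0$. These are adapted, since at a corner the links form a fibre product with pulled back connections. By O'Neill's formula their scalar curvatures have the form
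\[
s_{\rm base}+\epsilon^{-1}s_{\rm fibre}-\epsilon|\mathsf A|^2,
\]
where $\mathsf A$ is O'Neill's tensor for $\epsilon=1$. This is positive for small $\epsilon$, and it increases as $\epsilon$ decreases. So on $\p_0M'$ we can shrink the fibres to this size through adapted psc-metrics. Inserting the corresponding cylinder gives a psc-metric on $M'\cup\p_0W$.
\end{proof}

\begin{Corollary}\label{positive}
If all $G_I$ are equal and $x\in\pi_nD(\Sigma;X)$ dies in $U\ot D(\Sigma;X)$, then $x$ is positive.
\end{Corollary}
\begin{proof}
By Lemma \ref{chess}, $x$ dies after tensoring with $C^{\ot m}$ for some $m$. By compactness we may replace $B\Gamma$ by a closed manifold approximating it. Then $C^{\ot m}\ot D(\Sigma;X)$ is the spectrum obtained by adding $m$ links with fibre $F$. The zero class is positive, so Lemma \ref{remove} applies $m$ times.
\end{proof}

\subsection{Module maps preserve positivity}

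\begin{Lemma}\label{glue}
Let $D=D(\Sigma;X^\cS)$, with ordinary links. Let $D'$ be the bordism spectrum of a point for another collection $\Sigma'$ of $Spin$ links, possibly fibred. Every $MSpin$-linear map $y\colon S^d\wedge D\to D'$ takes positive classes to positive classes.
\end{Lemma}
\begin{proof}
The spectrum of module maps from $D$ to $D'$ is the total fibre of the cube with vertices $S^{-p_I}\wedge D'$, $I\in\cS$. Up to a shift, this is the total cofibre of a cube as in Section \ref{s2}, indexed by the complements of the sets $I$. By Lemma \ref{PT}, $y$ is represented by $\Sigma'$-manifolds $N_I$, $I\in\cS$, with additional faces $P_i\times N_{I\setminus i}$ for $i\in I$. Here $N_{I\setminus i}$ is empty if $I\setminus i\notin\cS$.

Let $M$ represent $x\in\pi_*D$. Glue the products $\beta_IM\times N_I$ along their common faces $\beta_{I\cup i}M\times P_i\times N_I$. The result is a closed $\Sigma'$-manifold $N$.

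This manifold represents $y(x)$. To see this, embed $\beta_IM$ as in Lemma \ref{PT}, and embed $N_I$ using the complementary factors $V_i\times(-\infty,0]$, $i\in I$. On the $I$th orthant, the composite of the two collapse maps is the collapse map of $\beta_IM\times N_I$.

Suppose that $M$ has a psc-metric with link metrics $h_i$, and let $c$ be as in Lemma \ref{scale}(1). Choose adapted metrics on the $N_I$, with the same $h_i$. Multiply them by a number $\lambda\ge1$ so large that all their strata have scalar curvature less than $c$ in absolute value. Give $M$ the metric of Lemma \ref{scale}(1) with link metrics $\lambda h_i$. The product metrics fit together to a psc-metric on $N$.
\end{proof}

\subsection{The bordism theorem}
We use the surgery theorem in the following form \cite{GL,Gaj}; see also \cite{EF}. Let $V_0$ be a bordism relative to the boundary, over $BG\times Z$, from $N'$ to $N$. Suppose that $\dim N\ge5$ and that $N\to BG\times Z$ is $2$-connected. Then interior surgeries turn $V_0$ into the trace $V$ of a sequence of surgeries of codimension at least $3$ in the interior of $N'$. A psc-metric on $N'$ extends to a psc-metric on $V$ that is a product near the ends and along the side.

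The following theorem extends the bordism theorem of \cite[Section 7]{Bot}.

\begin{Theorem}\label{bordism}
Let the links be ordinary, and let $X$ be defined on all index sets. Suppose that the maps $\beta_IM\to BG_I\times X_I$ are $2$-connected and that the nonempty strata of $M$ have dimension at least $5$. If $[M]\in\Omega_n^\Sigma(X)$ is positive, then $M$ admits a psc-metric.
\end{Theorem}
\begin{proof}
We first describe how to change one stratum of a $\Sigma$-manifold $N$. Let $V$ be a bordism relative to the boundary, over $BG_I\times X_I$, from $\beta_IN$ to a manifold $N_1$. If $I=\emptyset$, put $N[V]=N_1$. Otherwise, a neighbourhood of the $I$th corner of $N$ is $\beta_IN\times P^I\times O$, where $P^I=\prod_{i\in I}P_i$ and $O=[0,\infty)^I$. Cut $O$ along a collared simplex $\Delta$ that separates the origin from infinity:
\[
O=O_0\cup(\Delta\times[0,1])\cup O_1,\qquad 0\in O_1.
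\]
Replace the neighbourhood by
\begin{equation}\label{corner}
P^I\times\bigl((\beta_IN\times O_0)\cup(V\times\Delta)\cup(N_1\times O_1)\bigr).
\end{equation}
Do the same in the strata $\beta_JN$ with $J\subset I$, using the faces of $O$. The other strata are unchanged, because $V$ is a product along its side. We obtain a $\Sigma$-manifold $N[V]$ whose $I$th stratum is $N_1$.

Apply the same construction to $N\times[0,1]$ at the corner $\beta_IN\times\{1\}$. This gives a bordism from $N$ to $N[V]$. Its $I$th stratum is $V$, and its strata with index $J\not\subset I$ are cylinders.

Suppose that $N$ has a psc-metric, and that $g_I$ extends to a psc-metric $g_V$ on $V$ that is a product near the ends and along the side. We claim that $N[V]$ has a psc-metric. By Lemma \ref{scale}(1) we may enlarge the $h_i$, $i\in I$, without changing $g_I$. So we may assume that $g_V+\sum_{i\in J}h_i$ is psc for all $J\subset I$.

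Choose a metric on $O$ that is a product near the faces and on $\Delta\times[0,1]$, and is Euclidean near the origin and outside a compact set. Multiply it by a large constant, and lengthen the collars of $N$ to accommodate it. The curvature of $O$, of $\Delta$ and of their faces is then as small as we wish. Lengthen $V$ by a cylinder until its side has the length of the middle piece of $O$. The product metrics on the three pieces of \eqref{corner} now give an adapted metric on $N[V]$, and it is psc on every stratum. This proves the claim.

Order the index sets by decreasing cardinality. Suppose inductively that $W$ is a bordism to $M$ from a manifold $M'$ with a psc-metric, and that the strata of $W$ preceding $I$ are cylinders. Then $\beta_IW$ is a bordism relative to the boundary from $\beta_IM'$ to $\beta_IM$. Let $V$ be obtained from it by the surgery theorem. By the claim, $M'[V]$ has a psc-metric.

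There is a bordism $W_1$ from $M'[V]$ to $M$ whose strata preceding $I$ are cylinders, and whose $I$th stratum is $(-V)\cup\beta_IW$. This stratum is bordant, relative to its boundary, to $\beta_IM\times[0,1]$. Changing $W_1$ along that bordism makes its $I$th stratum a cylinder as well, and leaves its ends and the preceding strata unchanged. After the last step, $I=\emptyset$, we have $M'\cong M$.
\end{proof}

\section{Proofs of the main theorems}\label{s8}

\subsection{Necessity}
Let $M$ have a psc-metric. Its $Spin$ strata define a positive class $x\in\pi_nD$, where $D=D(\Sigma;X^\cS)$. We show that $\alpha^\Sigma(M)=0$, with no assumption on $\Sigma$.

We need the following case of the vanishing theorem for $\Z/q$-manifolds \cite{R}.
\begin{itemize}
\item[$(**)$] Let $N$ be a closed $Spin$ manifold of dimension $8l+4$ whose class in $\pi_*(MSpin/q)$ is positive. Then $q$ divides $\frac12\widehat A(N)$.
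\end{itemize}
Indeed, $N$ is bordant to a union of a psc $\Z/q$-manifold $N'$ and $q$ copies of a null-bordism $V$ of $\beta N'$. The boundary Dirac operators are invertible, so the indices of \cite{APS} are additive. The index of $N'$ vanishes by the Lichnerowicz formula. The index of $V$ is even, because the spinor bundle is quaternionic.

Suppose that $\alpha^\Sigma(M)\ne0$. As a $KO$-module, the Brown--Comenetz dual of $KO$ is the fourfold suspension of $KO$ with $\mathbb Q/\Z$ coefficients \cite{HS}. Since $D$ is finite, there are a power $q$ of a prime $p$ and an $MSpin$-linear map
\[
y_0\colon S^{4-n}\wedge D\longrightarrow KO/q\qquad\text{with}\qquad y_0(x)\ne0\in\pi_4(KO/q)=\Z/q.
\]
For $p=2$, let $e\colon E\to U_{(2)}$ be as in Section \ref{s5}. For odd $p$, put $E=ko_{(p)}$ and use \eqref{odd}. In both cases $E[\mathbb B^{-1}]\simeq KO_{(p)}$; at $2$ this holds because $[\mathbb B]$ annihilates $\pi_*\fJ$. So for large $l$, the map $[\mathbb B]^ly_0$ lifts to
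\[
y\colon S^{8l+4-n}\wedge D\longrightarrow E/q.
\]

Choose a closed $Spin$ manifold $N^{8l+4}$ with $\frac12\widehat A(N)\equiv y_0(x)$ modulo $q$. After increasing $l$, we have $y(x)=[N]$ in $\pi_*(E/q)$. Compose $y$ with $E/q\to U/q\to C^{\ot\infty}/q$. By compactness, we get a map from $S^{8l+4-n}\wedge D$ to the bordism spectrum for the link $\langle q\rangle$ and finitely many links with fibre $\mathbb{HP}^2$. This map sends $x$ to $[N]$.

By Lemma \ref{glue}, the class $[N]$ is positive there. By Lemma \ref{remove}, it is positive in $\pi_*(MSpin/q)$. This contradicts $(**)$. Hence $\alpha^\Sigma(M)=0$.

\subsection{Proof of Theorem \ref{ThD}}
Necessity is clear. Conversely, let $M'$ carry a psc-metric and have the same class as $M$ in $\pi_n(R\ot D(\Sigma;X))$. By Theorem \ref{main} and Corollary \ref{positive}, the class $[M]-[M']$ is positive. So $[M]$ is positive, and Theorem \ref{bordism} applies. \qed

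\subsection{Proof of Theorems \ref{ThA} and \ref{ThB}}
Let $X_I$ be a point if $\beta_IM$ is nonempty, and let it be empty otherwise. Put $G_I=Spin$ on the upward closure of $\cS$, and $G_I=SO$ elsewhere. The hypotheses of Theorem \ref{bordism} hold. So it suffices to prove that $x=[M]$ is positive.

Let $D'$ be the spectrum of this diagram with all $G_I$ replaced by $SO$, and put $D_s=D(\Sigma;X^\cS)$. These modules have one cell for each relevant nonempty stratum, in dimension $p_I+|I|\le n-5$. Hence
\begin{equation}\label{degree}
\pi_n(H\Z\ot_{MSO}D')=0,\qquad\text{and}\qquad\pi_n(ko\ot D_s)\to\pi_n(KO\ot D_s)\ \text{is injective}.
\end{equation}
Theorems \ref{ThB} and \ref{ThA}(1) now follow from \eqref{degree}, Theorem \ref{main} and Corollary \ref{positive}.

For Theorem \ref{ThA}(2), suppose that $\alpha^\Sigma(M)=0$. By Corollary \ref{bott} and \eqref{odd}, the class of $M\times\mathbb B^\nu$ dies over $U$. So this manifold has a psc-metric. The converse follows from necessity, because multiplication by $\alpha(\mathbb B)$ is invertible on $KO_*^{\Sigma,\cS}$. \qed

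\subsection{Proof of Theorem \ref{ThC}}
Keep the notation above, and suppose that $\alpha^\Sigma(M)=0$. Let $D_s'$ be the spectrum of $X^\cS$ with $SO$ in place of $Spin$. Then $D(\Sigma;X)$ is the homotopy pullback of $D'\to D_s'\leftarrow D_s$.

Write $U$ and $C$ for the spectra of Section \ref{s3} in the $Spin$ case, and $U'$ and $C'$ for those in the oriented case. Put $U''=U\ot_{MSpin}U'$. Let $\widetilde D$ be the homotopy pullback of
\[
U''\ot_{MSO}D'\xrightarrow{\ \phi\ }U''\ot_{MSO}D'_s\longleftarrow U\ot_{MSpin}D_s.
\]
By \eqref{degree} and Theorem \ref{main}, the class $x$ dies in both outer terms.

We claim that $\phi$ is split surjective. Apply Lemma \ref{untwist}(1) over $MSO$, with $P_i^\circ=P_i$ for $p_i=0$ and $P_i^\circ=0$ otherwise. The only edges left in the cube are those of zero-dimensional links. By hypothesis, none of them joins a member of $\cS$ to an index outside $\cS$ with $X_I$ nonempty, so the part indexed by $\cS$ is a wedge summand. This proves the claim. By the Mayer--Vietoris sequence, $x$ dies in $\widetilde D$.

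By Lemma \ref{chess} and compactness, $x$ also dies in the pullback formed with $C^{\ot m}$ and $C'^{\ot m}$ in place of $U$ and $U'$, for some $m$ and with the classifying spaces replaced by closed manifolds. That pullback is the spectrum of an enlarged diagram. It has $m$ additional links with fibre $\mathbb{HP}^2$, allowed on all strata, and $m$ links with fibre $\mathbb{CP}^2$, allowed only on the strata that are not $Spin$. Removing these links by Lemma \ref{remove} shows that $x$ is positive. Theorem \ref{bordism} gives a psc-metric on $M$. \qed

\end{document}
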